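\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cyclic torsion over cubic fields]{A short proof of Wang's theorem on cyclic torsion over cubic number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that no elliptic curve over a cubic number field has a rational point of order $169,143,91,65,77$ or $55$. The proof compares the $3$-adic Tate parameters of two isogenous curves, and it can be checked by hand from the first few coefficients of four cusp forms. It does not use the theorems of Kolyvagin--Logachev and Kato, modular symbols, or bounds for the gonality.
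\end{abstract}

\maketitle

\section{Introduction}

By the Mordell--Weil theorem, the $K$-rational torsion points of an elliptic curve $E$ over a number field $K$ form a finite group $E(K)_{tor}$. Merel \cite{Merel} bounded its order in terms of $[K:\Q]$, so the next problem has a finite answer for every $d$.

\begin{prob}
List the groups $E(K)_{tor}$ that occur over fields $K$ of degree $d$.
\end{prob}

The answer for $d=1$ is due to Mazur \cite{Mazur77}, and for $d=2$ to Kenku--Momose \cite{KM} and Kamienny \cite{Kamienny}. For $d=3$, after work of Parent, Jeon--Kim--Schweizer, Najman and others, Derickx, Etropolski, van Hoeij, Morrow and Zureick-Brown \cite{DEHMZ} showed that the list is
$$\begin{aligned}&\Z/m\Z,&&m=1,\dots,16,18,20,21;\\ &\Z/2\Z\times\Z/2m\Z,&&m=1,\dots,7.\end{aligned}$$
We are concerned with one step of this classification, the main theorem of Wang \cite{Wang}.

\begin{thm}\label{main}
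Let $K$ be a cubic number field, $E$ an elliptic curve over $K$, and $N\in\{169,143,91,65,77,55\}$. Then $E(K)$ contains no point of order $N$.
\end{thm}

Wang applies Kamienny's criterion to the winding quotient of $J_0(N)$ and checks it by a computer calculation with modular symbols. An error affecting $N=55,65$ is reported in \cite{DEHMZ}; these cases are proved in \cite{BN} and \cite{DEHMZ} respectively. Derickx--Najman \cite{DN} and Najman \cite{N5,N6} have since treated degrees $4$, $5$ and $6$, largely by arguments with Hecke and diamond operators. Those arguments are brief, but they start from a lower bound for the gonality of $X_1(N)$ and from the computed analytic ranks of all newforms of level dividing $N$. All of these proofs rely on the theorem of Kolyvagin--Logachev or of Kato that a modular abelian variety of analytic rank zero has finitely many rational points.

Our proof needs none of these tools. It takes three classical facts about rational points over $\Q$ as its input: the theorem of Mazur--Tate on $X_1(13)$, the fact that three explicit elliptic curves have rank zero, and, for one degenerate configuration, the Mazur--Kenku list of rational isogenies.

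The idea is to write $N=M\ell$ with $M=11$ or $13$, and to use both degeneracy maps from $X_1(N)$ to $X_1(M)$. The conjugates of a cubic point lie $3$-adically close to cusps. If their images under one map have local parameters $u_1,u_2,u_3$, then their images under the other have parameters $u_1^\ell,u_2^\ell,u_3^\ell$. Finiteness of the Mordell--Weil group at level $M$ imposes the same equation on both triples, and we get a contradiction by comparing valuations. For $M=11$ we add one equation coming from an elliptic curve of conductor $N$.

Several ingredients are borrowed. The reduction to cusps in Lemma \ref{reduction} is standard and is also the first step in \cite{Wang}. The congruence \eqref{first} is the linear approximation behind the formal immersions of Mazur \cite{Mazur78} and Kamienny \cite{Kamienny}, written as in Siksek's symmetric Chabauty method \cite{Siksek}; higher order terms are used in that method in \cite{BGG}. The pencils of degree $3$ on $X_1(13)$ in Lemma \ref{degenerate} are described by Bruin--Derickx--Stoll \cite{BDS}, and the passage from a diamond orbit to Kenku's theorem occurs for $N=91$ in \cite[Proposition 4.3]{N6}. What appears to be new is the comparison of the two triples, which succeeds with too few cusp forms to give a formal immersion.

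\section{Preliminaries}

Fix an embedding $\Qb\subset\Qb_3$, and let $v$ be the valuation with $v(3)=1$. Reduction always means reduction at $v$. Let $\zeta$ be a primitive sixth root of unity, so that $\zeta^2=\zeta-1$, and put $R=\Z_3[\zeta]=\Z_3\oplus\Z_3\zeta$.

Let $M\ge5$ be prime to $3$. The curve $Y_1(M)$ is the fine moduli space of pairs $(E,P)$ with $P$ of order $M$, and its compactification $X_1(M)$ has good reduction at $3$. For $b\in(\Z/M\Z)^\times/\pm1$, the diamond operator $\dm b$ sends $(E,P)$ to $(E,bP)$. For $u\ne0$ with $v(u)>0$, the Tate curve gives a point
$$t_M(u)=\bigl(\Qb_3^\times/u^{M\Z},\ u\bigr)\in Y_1(M)(\Qb_3).$$
The map $t_M$ extends to $u=0$, where its value is a $\Q$-rational cusp $c$, and it parametrizes the residue disc of $c$ (see \cite[VII]{DR}).

Over $\mathbb{C}$, the same formula with $u=e^{2\pi i\tau}$ gives the point $-1/(M\tau)$ of the upper half plane. So a newform $f=\sum a_nq^n$ of weight $2$ on $\Gamma_1(M)$ defines, through the Fricke involution, a regular differential $\omega_f$ on $X_1(M)$ with
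$$t_M^*\omega_f=\sum_{n\ge1}a_nu^n\,\frac{du}u,\qquad \dm b^*\omega_f=\psi_f(b)\,\omega_f,$$
where $\psi_f$ is the inverse of the character of $f$. All our newforms have coefficients in $\Z[\zeta]$. The Hecke relation at $3$ gives
\begin{equation}\label{hecke}
a_{3n}\equiv a_3a_n\pmod{3R}.
\end{equation}

We use $3$-adic integration in the following form \cite{Coleman}.

\begin{prop}[Coleman]\label{coleman}
Let $\phi:X_1(M)\to A$ be a morphism over $\Q$ to an abelian variety, and let $\eta$ be an invariant differential on $A$ over $\Qb_3$. There is a homomorphism $\lambda:A(\Qb_3)\to\Qb_3$ such that, on each residue disc, $\lambda\circ\phi$ is a convergent power series with differential $\phi^*\eta$.
\end{prop}

We say that $f$ has \emph{rank zero} if $\omega_f=\phi^*\eta$ for some such $\phi$ and $\eta$ with $A(\Q)$ finite. For instance, the newform of an elliptic curve over $\Q$ of rank zero has this property, by the modular parametrization. So do the newforms of level $13$, by the first of the next two theorems.

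\begin{thm}[Mazur--Tate \cite{MT}]\label{MT}
The jacobian $J_1(13)$ has exactly $19$ rational points, and $Y_1(13)(\Q)$ is empty.
\end{thm}

\begin{thm}[Mazur \cite{Mazur78}, Kenku \cite{Kenku}]\label{Kenku}
The set $Y_0(N)(\Q)$ is empty unless $N\le19$ or $N\in\{21,25,27,37,43,67,163\}$.
\end{thm}

Finally, let $e_1,\dots,e_m$ be the elementary symmetric functions of $z_1,\dots,z_m$, and let $p_n=\sum z_i^n$. Then $p_n$ is a polynomial in the $e_j$ with integer coefficients, homogeneous of weight $n$ when $e_j$ is given weight $j$. Taking the logarithm of $\prod(1-z_iT)$ gives
\begin{equation}\label{newton}
\sum_{n\ge1}\frac{p_n}{n}T^n=\sum_{k\ge1}\frac{h^k}{k},\qquad h=1-\prod_i(1-z_iT)=e_1T-e_2T^2+\cdots.
\end{equation}

\section{Method}

From now on $N$ is one of the six numbers in Theorem \ref{main}, and we suppose that $P\in E(K)$ has order $N$. Let $(E_i,P_i)$, $i=1,2,3$, be the images of $(E,P)$ under the three embeddings of $K$ in $\Qb\subset\Qb_3$.

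\begin{lem}\label{reduction}
One of the following holds.
\begin{enumerate}
\item[(a)] We have $(E_i,P_i)=\dm{b_i}t_N(u_i)$ for $i=1,2,3$, where $u_i\ne0$ and $v(u_i)>0$. The group $\mathrm{Gal}(\Qb_3/\Q_3)$, acting on the second entries, permutes the three pairs $(b_i,u_i)$.
\item[(b)] We have $N=13\ell$, and the divisor $\sum_i(E_i,\ell P_i)$ on $X_1(13)$ reduces to a divisor of the form $y+\dm3y+\dm9y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ be a completion of $K$ above $3$, with residue field of order $r\in\{3,9,27\}$. The kernel of reduction in $E(L)$ is a pro-$3$ group, so its index is divisible by $N$. For good reduction this index is at most $38$, by Hasse's bound. For additive reduction it divides $12r$, and for nonsplit multiplicative reduction it divides $2(r+1)$ \cite[IV.9]{Silverman}. Since $N\ge55$ is prime to $6$, the reduction must be split multiplicative. Thus $E$ is a Tate curve over $L$, and $E(L)=L^\times/q^\Z$ with $v(q)>0$ \cite[V.5]{Silverman}.

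Let $H$ be the kernel of the homomorphism $\dm P\to\Q/\Z$, $z\mapsto v(z)/v(q)$. Its elements are represented by $N$-th roots of unity in $L$, so $|H|$ divides both $N$ and $r-1\in\{2,8,26\}$.

Suppose that $H$ is trivial for every $L$. Then $\dm P$ has a generator represented by some $u\in L$ with $v(u)=v(q)/N$. As $u^N\in q^\Z$, we get $u^N=q$, and $P=u^b$ with $b$ prime to $N$. Applying the $\Q_3$-embeddings of the fields $L$ in $\Qb_3$ gives (a).

Otherwise $|H|=13$ and $r=27$ for some $L$. Then $L$ is the unramified cubic extension of $\Q_3$, and the three embeddings of $K$ differ by powers of Frobenius. Writing $N=13\ell$, the point $\ell P$ is represented by a primitive $13$-th root of unity $\xi$. So the points $(E_i,\ell P_i)$ reduce to the cusps given by the nodal cubic with the points $\xi,\xi^3,\xi^9\in\mathbb{G}_m$. This is (b).
\end{proof}

For the rest of this section assume (a). Let $N=M\ell$, where $\ell=1$ is allowed, let $f=\sum a_nq^n$ be a newform of level $M$ and rank zero, and put
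$$F(u)=\sum_{n\ge1}\frac{a_n}{n}u^n,\qquad \eps_i=\psi_f(b_i).$$

\begin{lem}\label{relations}
We have $\sum_i\eps_iF(u_i)=0$ and $\sum_i\eps_iF(u_i^\ell)=0$.
\end{lem}

\begin{proof}
The pairs $(E/\dm{MP},P)$ and $(E,\ell P)$ are $K$-rational points of $X_1(M)$. Their conjugates are the points $\dm{b_i}t_M(z_i)$, with $z_i=u_i$ for the first pair and $z_i=u_i^\ell$ for the second. Choose $\phi:X_1(M)\to A$ and $\eta$ as in the definition of rank zero. The cusps $\dm{b_i}c$ are rational, so in both cases
$$\sum_i\Bigl(\phi\bigl(\dm{b_i}t_M(z_i)\bigr)-\phi\bigl(\dm{b_i}c\bigr)\Bigr)$$
lies in the finite group $A(\Q)$. Its image under $\lambda$ is therefore zero. By Proposition \ref{coleman}, that image is $\sum_i\eps_iF(z_i)$.
\end{proof}

We now turn these equations into congruences. Let $(z_i)$ be either of the triples $(u_i)$ and $(u_i^\ell)$. For each value $\eps$ taken by the $\eps_i$, put
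$$h_\eps=1-\prod_{i:\ \eps_i=\eps}(1-z_iT).$$
By (a), these are nonzero polynomials with coefficients in $3\Z_3$. Let $\delta\ge1$ be the least valuation among all their coefficients. Write $\Lambda_f(\sum x_nT^n)=\sum a_nx_n$.

\begin{thm}\label{congruences}
The following congruences hold in $R$:
\begin{align}
\sum_\eps\eps\,\Lambda_f(h_\eps)&\equiv0\pmod{3^{2\delta}},\label{first}\\
\sum_\eps\eps\,\Lambda_f\bigl(h_\eps+\tfrac12h_\eps^2\bigr)&\equiv0\pmod{3^{2\delta+1}}.\label{second}
\end{align}
\end{thm}

\begin{proof}
The functional $\Lambda_f$ is continuous on the series whose coefficients tend to zero, with the maximum norm. So \eqref{newton} and Lemma \ref{relations} give
$$\sum_{k\ge1}\frac1k\sum_\eps\eps\,\Lambda_f(h_\eps^k)=0.$$
The $k$-th term is divisible by $3^{k\delta-v(k)}$. This exponent is at least $2\delta$ for $k\ge2$, which proves \eqref{first}. It is at least $2\delta+1$ for $k\ge4$, so for \eqref{second} only the term $k=3$ remains to be considered. Write $h_\eps=3^\delta g_\eps$. Since $g_\eps(T)^3\equiv g_\eps(T^3)$ modulo $3$, we get from \eqref{hecke} and \eqref{first} that
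$$\sum_\eps\eps\,\Lambda_f(g_\eps^3)\equiv a_3\sum_\eps\eps\,\Lambda_f(g_\eps)\equiv0\pmod3.$$
Hence the term $k=3$ is divisible by $3^{3\delta}$, and $3\delta\ge2\delta+1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the four newforms $f_M$ of rank zero in Table \ref{forms}; each has $a_1=1$. The form $f_{13}$ is 13.2.e.a in \cite{LMFDB}. Its character has order $6$, and together with its complex conjugate it spans $S_2(\Gamma_1(13))$. The three elliptic curves lie in the classes 11A, 55A and 77B of \cite[Table 1]{Cremona}. They have rank zero, for which a $2$-descent suffices. Their listed coefficients follow from counting points modulo $2$, $3$ and $5$.

\begin{table}[ht]
\caption{Four newforms of rank zero}\label{forms}
\begin{tabular}{clccccc}
\hline
$M$&$A$&$a_2$&$a_3$&$a_4$&$a_5$&$a_6$\\
\hline
$13$&$J_1(13)$&$-1-\zeta$&$2\zeta-2$&\multicolumn{3}{c}{not needed}\\
$11$&$y^2+y=x^3-x^2$&$-2$&$-1$&$2$&$1$&$2$\\
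$55$&$y^2+xy=x^3-x^2+x$&$1$&$0$&$-1$&$1$&$0$\\
$77$&$y^2+y=x^3+x^2-89x+295$&$0$&$1$&$-2$&$3$&$0$\\
\hline
\end{tabular}
\end{table}

\subsection{$N=169,143,91,65$}

Write $N=13\ell$, and take $f=f_{13}$. The curve $X=X_1(13)$ has genus $2$, and $\psi_f$ identifies its group of diamond operators with the sixth roots of unity. The operators $\iota=\dm5$ and $\rho=\dm3$ have orders $2$ and $3$. Neither fixes a nonzero regular differential, so $X/\iota$ and $X/\rho$ have genus $0$. In particular $\iota$ is the hyperelliptic involution. Call a divisor $y+\rho y+\rho^2y$ an \emph{orbit}. The orbits form a pencil, and by Riemann--Roch this pencil is a complete linear system. It also follows that $1+\rho+\rho^2=0$ on $J_1(13)$.

Let $D=\sum_i(E_i,\ell P_i)$. This is a $\Q$-rational divisor on $X$ which contains no cusp.

\begin{lem}\label{degenerate}
The reduction of $D$ is not an orbit. Nor is it the reduction of $c'+\iota c'+c''$ with $c',c''$ rational cusps.
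\end{lem}

\begin{proof}
Reduction is injective on $J_1(13)(\Q)$, since this group has order $19$. So if $D$ had the same reduction as $c'+\iota c'+c''$, the two divisors would be linearly equivalent. But $c'+\iota c'$ is canonical, so $c''$ is a base point of $|c'+\iota c'+c''|$, and $D$ would contain a cusp.

Suppose that $D$ reduces to an orbit. The class $\alpha$ of $D-(c+\rho c+\rho^2c)$ has the same reduction as $\rho\alpha$. Hence $\rho\alpha=\alpha$ and $3\alpha=(1+\rho+\rho^2)\alpha=0$, so $\alpha=0$. Thus $D$ is itself an orbit. Identifying $K$ with its first embedding, we have $D=x+\rho x+\rho^2x$ with $x=(E,\ell P)$.

By Theorem \ref{MT} we have $\Q(x)=K$. The conjugates of $x$ are $K$-rational, so $K/\Q$ is Galois, and each $E_i$ is isomorphic to $E$ over $K$ because $Y_1(13)$ is a fine moduli space. As $K$ is real and $N$ is odd, the Weil pairing shows that $E(K)[N]$ is cyclic, hence equal to $\dm P$. These isomorphisms therefore carry $\dm{P_i}$ to $\dm P$. So $(E,\dm P)$ is a rational point of $Y_0(N)$, contrary to Theorem \ref{Kenku}.
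\end{proof}

This excludes case (b) of Lemma \ref{reduction}. So (a) holds, and $D$ has the same reduction as $\sum_i\dm{b_i}c$. Lemma \ref{degenerate} now says that
\begin{equation}\label{signs}
\eps_i\ne-\eps_j\ \text{ for all }i,j,\qquad\text{and}\qquad\{\eps_1,\eps_2,\eps_3\}\ne\pm\{1,\zeta^2,\zeta^4\}.
\end{equation}
Below, $\delta$ is the number attached in Section 3 to the triple $(u_i)$.

\medskip
\noindent\emph{Case 1: two of the $\eps_i$ are equal.} Renumber so that $\eps_i=\eps_1$ exactly for $i\le m$, where $m=2$ or $3$. Let $e_j$ and $p_n$ be the elementary symmetric functions and power sums of $u_1,\dots,u_m$. After division by $\eps_1$, the congruence \eqref{first} reads
$$e_1+(1+\zeta)e_2+\beta z\equiv0\pmod{3^{2\delta}},\qquad
(\beta,z)=\begin{cases}(2\zeta-2,\ e_3)&\text{if }m=3,\\ (\eps_3/\eps_1,\ u_3)&\text{if }m=2.\end{cases}$$
By \eqref{signs}, $\beta$ is congruent modulo $3$ to $\pm\zeta$ or $\pm(\zeta-1)$. So any two of $1$, $1+\zeta$, $\beta$ are linearly independent in $R/3R\cong\mathbb{F}_3^2$, and a nontrivial linear relation among them has no zero coefficient. Dividing the congruence by $3^\delta$, we see that $e_1,e_2,z$ all have valuation $\delta$. In particular
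$$v(e_1)=\dots=v(e_m)=\delta.$$

The same argument applies to the triple $(u_i^\ell)$. It shows that the elementary symmetric functions of $u_1^\ell,\dots,u_m^\ell$ have a common valuation, which must be $v(e_m^\ell)=\ell\delta$. Hence
\begin{equation}\label{large}
v(p_\ell)\ge\ell\delta\qquad\text{and}\qquad v(p_{2\ell})\ge\ell\delta.
\end{equation}

Since $\ell>1$ is prime to $6$, some $n\in\{\ell,2\ell\}$ has the form $n=km-1$, and then $k<\ell$. The only monomial in $e_1,\dots,e_m$ of weight $n$ and degree at most $k$ is $e_{m-1}e_m^{k-1}$. By \eqref{newton}, its coefficient in $p_n$ is $\pm n$, which is prime to $3$. Therefore $v(p_n)=k\delta<\ell\delta$, contradicting \eqref{large}.

\medskip
\noindent\emph{Case 2: the $\eps_i$ are distinct.} Now $u_i\in3\Z_3$ and $\delta=\min v(u_i)$. Write $\eps_i=\gamma_i\theta_i$ with $\gamma_i=\pm1$ and $\theta_i^3=1$. By \eqref{signs}, the $\theta_i$ are distinct and the $\gamma_i$ are not all equal. So $\sum\theta_i=0$, while $\sum\eps_i=\pm2\theta_j$ for some $j$, which is a unit of $R$.

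Put $w_i=\gamma_iu_i$. As $\ell$ is odd, \eqref{first} for the triple $(u_i^\ell)$ says that $\sum\theta_iw_i^\ell\equiv0$ modulo $3^{2\ell\delta}$. Since $\theta_1,\theta_2$ form a $\Z_3$-basis of $R$, this means that
$$w_1^\ell\equiv w_2^\ell\equiv w_3^\ell\pmod{3^{2\ell\delta}}.$$
Hence every $w_i$ has valuation $\delta$, and $(w_i/w_1)^\ell\equiv1$ modulo $3^{\ell\delta}$. As $\ell$ is prime to $6$, it follows that $w_i/w_1\equiv1$ modulo $3^{\ell\delta}$. In particular $w_i\equiv w_1$ modulo $3^{2\delta+1}$. Now \eqref{second} for the triple $(u_i)$ gives
$$0\equiv\sum_i\theta_iw_i-\frac{1+\zeta}2\sum_i\eps_iw_i^2\equiv-\frac{1+\zeta}2\,w_1^2\sum_i\eps_i\pmod{3^{2\delta+1}}.$$
This forces $1+\zeta\in3R$, which is false.

\subsection{$N=77,55$}

Write $N=11\ell$. Case (a) of Lemma \ref{reduction} holds because $13\nmid N$. We use the forms $f_{11}$ and $f_N$, for which all $\eps_i$ equal $1$. Let $e_j$ and $p_n$ be the elementary symmetric functions and power sums of $u_1,u_2,u_3$. For this triple there is a single polynomial $h=e_1T-e_2T^2+e_3T^3$, and $\delta=\min v(e_j)$.

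Every monomial in $p_n$ has degree at least $n/3$ in the $e_j$, so $v(p_n)\ge\lceil n/3\rceil\delta$. The second equation of Lemma \ref{relations}, for $f_{11}$, is $p_\ell=-\sum_{n\ge2}a_np_{n\ell}/n$. For $n\ge2$ we have $\lceil n\ell/3\rceil\ge\lceil2\ell/3\rceil+n-2$ and $v(n)\le n-2$. Therefore
\begin{equation}\label{bound}
v(p_7)\ge5\delta\ \text{ if }N=77,\qquad v(p_5)\ge4\delta\ \text{ if }N=55.
\end{equation}
We contradict this by computing these valuations from Theorem \ref{congruences} and the identities
\begin{align*}
p_7&=e_1^7+7(e_3-e_1e_2)\bigl((e_1^2-e_2)^2+e_1e_3\bigr),\\
p_5&=e_1^5+5(e_3-e_1e_2)(e_1^2-e_2).
\end{align*}

Let $N=77$ and put $s=e_3$. For $f_{11}$ and $f_{77}$, the congruence \eqref{first} gives $e_1+2e_2-e_3\equiv e_1+e_3\equiv0$ modulo $3^{2\delta}$. So $v(s)=\delta$ and $h\equiv s(-T-T^2+T^3)$ modulo $3s$, whence
$$h^2\equiv s^2(T^2+2T^3-T^4-2T^5+T^6)\pmod{3s^2}.$$
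By Table \ref{forms}, the two congruences \eqref{second} become
$$e_1+2e_2-e_3-3s^2\equiv e_1+e_3-s^2\equiv0\pmod{3s^2}.$$
Thus $e_1\equiv-s+s^2$, $e_2\equiv s+s^2$ and $e_1^2-e_2\equiv-s$ modulo $3s^2$. It follows that
$$(e_1^2-e_2)^2+e_1e_3\equiv s^3\pmod{3s^3}.$$
Since $v(e_3-e_1e_2)=\delta$, we get $v(p_7)=4\delta$, contradicting \eqref{bound}.

Let $N=55$ and put $s=e_2$. For $f_{11}$ and $f_{55}$, the congruence \eqref{first} gives $e_1+2e_2-e_3\equiv e_1-e_2\equiv0$ modulo $3^{2\delta}$. So $v(s)=\delta$ and $h\equiv s(T-T^2)$ modulo $3s$, whence $h^2\equiv s^2(T^2-2T^3+T^4)$ modulo $3s^2$. The two congruences \eqref{second} become
$$e_1+2e_2-e_3+s^2\equiv e_1-e_2\equiv0\pmod{3s^2}.$$
Thus $e_1\equiv s$, $e_3\equiv3s+s^2$ and $e_3-e_1e_2\equiv3s$ modulo $3s^2$. Since $v(e_1^2-e_2)=\delta$, we get $v(p_5)=2\delta+1<4\delta$, again contradicting \eqref{bound}. This completes the proof of Theorem \ref{main}. \qed

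\end{document}
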